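# Complete families of bundles on K3 surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moduli spaces of stable vector bundles on a surface are usually not compact, and it is an old problem to decide how large their complete subvarieties can be. We find the optimal bound for K3 surfaces. If the bundles have rank $r$ and the moduli space has dimension $2m\ge 2r$, then a complete subvariety has dimension at most $m+r-2$, and for all such $r$ and $m$ this value is attained on some K3 surface. The bound comes from a property of principal bundles with any simple structure group: on a complete family, Mukai's two-form has rank less than twice the dual Coxeter number, however large the second Chern class is. The extremal families we construct are swept out by Jacobians of spectral curves.

## 1. Introduction

A stable vector bundle on a projective surface can degenerate to a sheaf which is not locally free. Much of what is known about the moduli space $M$ of such bundles, including its irreducibility and generic smoothness for large $c_2$ [1], [2], rests on showing that every sufficiently large family has to degenerate in this way. This raises the question of how large a *complete* subvariety of $M$ can be. O'Grady's estimate ([2], and [3, Chapter 9]) has the form $\lambda\dim M+O(\sqrt{c_2})$, where $\lambda$ depends on the rank and lies strictly between $1/2$ and $1$. Here we determine the optimal bound for K3 surfaces. We work over $\mathbf C$.

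**Theorem 1.** *Let $M$ be a moduli space of slope stable vector bundles of rank $r\ge2$, with fixed Chern classes, on a polarized K3 surface. Write $\dim M=2m$. If $m\ge r$, then every complete subvariety $Z\subset M$ satisfies*
$$\dim Z\le m+r-2 .$$
*For every pair $m\ge r\ge2$ there is an example in which equality holds. For every pair with $1\le m<r$ there is an example with $\dim Z=2m$.*

The inequality follows from a statement in which stability plays no role. Let $G$ be a connected complex simple group with dual Coxeter number $h$. Write $(\ ,\ )$ for the Killing form divided by $2h$; for $\mathfrak{sl}_r$ we have $h=r$, and this is the trace form. Let $X$ be a K3 surface with holomorphic two-form $\omega\neq0$. A holomorphic principal $G$-bundle $P$ on $X\times B$, with $B$ a connected complex manifold, has a *charge* $k=c_2(\operatorname{ad}P_b)/2h$ and Kodaira–Spencer maps $\kappa:T_bB\to H^1(X,\operatorname{ad}P_b)$. It determines on $B$ the holomorphic two-form of Mukai [4],
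$$\tau(u,v)=\int_X(\kappa u,\kappa v)\wedge\omega .$$

**Theorem 2.** *There is a number $k_G$, depending only on the Lie algebra of $G$, with the following property. If $B$ is compact Kähler, then $\tau^h=0$. If in addition $k\ne k_G$, then $\tau^{h-1}=0$.*

Serre duality makes $H^1(X,\operatorname{ad}P_b)$ a symplectic vector space. So Theorem 2 says that a complete family is isotropic up to an error which does not grow with the charge. In particular, a compact Kähler family for which $\kappa$ is surjective at some point $b$ must have $h^1(\operatorname{ad}P_b)\le 2h-2$.

The proof runs as follows. The form $\tau$ is a Künneth component of the characteristic class of $P$. Locally on $B$ nothing restricts its rank. When $B$ is compact, however, we may pass to the complex conjugate component, which lies in $H^2(B,\mathcal O)$. That component is computed from the Atiyah class of $P$ in the directions along $X$, and there are only two such directions. They give two odd elements of the Lie algebra, whose brackets vanish in cohomology up to a term involving the curvature of $X$. The quadratic invariant of such a pair is nilpotent, and this gives $\tau^h=0$. Keeping track of the curvature term lowers the exponent by one, except at a single value of the charge.

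All the phenomena can be seen in rank 2. Theorem 2 then says that $\tau$ vanishes on every complete family, with one exceptional charge. The exception does occur: Mukai [4] found two-dimensional moduli spaces of rank 2 bundles which are themselves K3 surfaces. For all other charges, a complete subvariety has at most half the dimension of $M$. On an elliptic K3 surface this is reached by the Jacobian of a spectral double cover of the base. Moving the cover does not help, because any complete one-parameter family of covers acquires a fiber as a component. For covers of degree $r$ this accident has codimension $r-1$, which leaves room for $r-2$ more parameters.

The nilpotency we need comes from gauge theory. It was discovered by Cachazo, Douglas, Seiberg and Witten [5], and proved in [5]–[9]. For vector bundles we include the short argument, so Theorem 1 does not depend on these papers. The bracket relation for Atiyah classes is due to Kapranov [10]. The same relation appears in physics as a gravitational deformation of the chiral ring [11]. The description of $\tau$ through the second Chern class is standard; see [3, Chapter 10]. What we add is the use of these relations on a complete family, together with the examples which show that nothing is lost.

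The examples use the spectral construction of bundles on elliptic fibrations, due to Friedman, Morgan and Witten [12] and Donagi [13]. We need the variant without a section, which is one of Bridgeland's relative Fourier–Mukai transforms [14], and we describe it directly. The existence of compact moduli spaces of bundles for $m<r$ is known from the work of Mukai [4] and Yoshioka [15]. We recover it because it identifies $k_G$ in type $A$.

Section 2 contains the algebra. In section 3 we apply it to families and prove Theorem 2. The examples are built in section 4, where the proof of Theorem 1 is completed.

## 2. Anticommuting pairs in a simple Lie algebra

Let $\mathfrak g$ be the Lie algebra of $G$, with basis $t_i$. Let $\Lambda_\theta$ be the exterior algebra on the linear coordinates $\theta^i_a$ ($a=1,2$) of the space $(\mathbf C^2)^*\otimes\mathfrak g$. The group $K=G\times SL(2)$ acts on it. Put $\theta_a=\sum\theta_a^it_i$ and
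$$q_{ab}=[\theta_a,\theta_b]=\sum_{i,j}\theta^i_a\theta^j_b\,[t_i,t_j],\qquad S=(\theta_1,\theta_2)=\sum_{i,j}\theta_1^i\theta_2^j\,(t_i,t_j).$$
The expression $q_{ab}$ is symmetric in $a,b$, and $S$ is $K$-invariant. Let $A$ be the quotient of $\Lambda_\theta$ by the ideal generated by the components of all the $q_{ab}$. The result we use is:

**(2.1)** *The algebra $A^G$ is generated by $S$, and $S^h=0$ in $A$.*

The first assertion was proved for all simple $\mathfrak g$ by Kumar [8]. The second is proved in [5] for type $A$, in [6] for types $B,C,D$, in [7] for $G_2$, and in [9] for the remaining types.

Here is the proof for $\mathfrak{sl}_r$, following [7]. Now $\theta_1,\theta_2$ are traceless matrices with odd entries, and the relations read
$$\theta_1^2=\theta_2^2=\theta_1\theta_2+\theta_2\theta_1=0 .$$
By the first fundamental theorem, the invariants are generated by traces of words in $\theta_1,\theta_2$. Words of length at least three vanish, so $S=\operatorname{tr}\theta_1\theta_2$ generates. Adjoin two odd scalars $\xi_1,\xi_2$ and put $N=\theta_1\theta_2+\xi_1\theta_1+\xi_2\theta_2$. This matrix has even entries, and $N^2=-2\xi_1\xi_2\theta_1\theta_2$ and $N^3=0$. Therefore
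$$\det(1+tN)=\exp\operatorname{tr}\log(1+tN)=\exp(tS+t^2\xi_1\xi_2S).$$
The left side has degree at most $r$ in $t$. The coefficient of $t^{r+1}\xi_1\xi_2$ on the right is $S^r/(r-1)!$, so $S^r=0$.

On a K3 surface the relations $q_{ab}=0$ are deformed by the curvature. To model this, consider the pairs $R_1,R_2$ of traceless $2\times2$ matrices which satisfy $R_1e_2=R_2e_1$:
$$R_1=\begin{pmatrix}x_1&x_2\\-x_0&-x_1\end{pmatrix},\qquad R_2=\begin{pmatrix}x_2&x_3\\-x_1&-x_2\end{pmatrix}.$$
They form the four-dimensional irreducible summand of the $SL(2)$-module $(\mathbf C^2)^*\otimes\mathfrak{sl}_2$. Let $\Lambda_R$ be the exterior algebra on $x_0,\dots,x_3$, with trivial $G$-action. It has no invariants of degree one. Its invariants of degree two form a line, spanned by
$$\Theta=\operatorname{tr}R_1R_2=3x_1x_2-x_0x_3 .$$

Let $\Lambda=\Lambda_\theta\otimes\Lambda_R$ be the exterior algebra on both sets of variables, with its natural bigrading. Write $R_ae_b=\sum_dR^d_{ab}e_d$ and
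$$\ell_{ab}=\sum_dR^d_{ab}\,\theta_d .$$
By a *covariant* with values in a $K$-module $W$ we mean an element of $(\Lambda\otimes W)^K$. Both $q$ and $\ell$ are covariants with values in $W=\operatorname{Sym}^2(\mathbf C^2)^*\otimes\mathfrak g$. Their bidegrees are $(2,0)$ and $(1,1)$. The deformed version of (2.1) is:

**(2.2)** *There are a constant $c$, a covariant $\eta$ with values in $W^*$, and an invariant $z$ of degree three in the variables $x_j$, such that the following identity holds in $\Lambda$:*
$$S^h=c\,\Theta S^{h-1}+\langle\eta,q-\ell\rangle+z .$$

To prove this, note that $\eta\mapsto\langle\eta,q\rangle$ is a $K$-equivariant, bihomogeneous map from $\Lambda\otimes W^*$ onto the ideal $(q)$. Since $K$ is reductive, a bihomogeneous invariant in $(q)$ is the image of a bihomogeneous covariant. By (2.1), $SL(2)$ acts trivially on $A^G$, so
$$(\Lambda/(q))^K=A^G\otimes\Lambda_R^{SL(2)} .$$
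This space vanishes in bidegrees $(2h,0)$ and $(2h-1,1)$. In bidegree $(2h-2,2)$ it is spanned by $\Theta S^{h-1}$. We can therefore find, one after another, covariants $\eta_0,\eta_1,\eta_2$ of degrees $0,1,2$ in the $x_j$, and a constant $c$, with
$$S^h=\langle\eta_0,q\rangle,\qquad \langle\eta_0,\ell\rangle=\langle\eta_1,q\rangle,\qquad \langle\eta_1,\ell\rangle=c\,\Theta S^{h-1}+\langle\eta_2,q\rangle .$$
Adding these equations gives (2.2), with $\eta=\eta_0+\eta_1+\eta_2$ and $z=\langle\eta_2,\ell\rangle$.

We fix one such identity for each $\mathfrak g$, and define $k_G=24c/h$.

## 3. Families of bundles

Let $P$ be a holomorphic principal $G$-bundle on $Y=X\times B$, where $B$ is a connected compact Kähler manifold. Let $V\subset T_Y$ be the pullback of $T_X$. The frames $e_1,e_2$ of $V$ with $\omega(e_1,e_2)=1$ form a holomorphic $SL(2)$-bundle. Together with $P$ this gives a $K$-bundle on $Y$, so each $K$-module $W$ has an associated holomorphic vector bundle $W_Y$.

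Choose a smooth reduction of $P$ to a maximal compact subgroup. Let $F$ be the curvature of its Chern connection. It is a $\bar\partial$-closed $(1,1)$-form with values in $\operatorname{ad}P$. Give $X$ a Ricci-flat Kähler metric, and let $F_V$ be the pullback to $Y$ of its curvature. In a local holomorphic trivialization of the $K$-bundle, define $(0,1)$-forms
$$\theta_a=\iota_{e_a}F,\qquad R_a=\iota_{e_a}F_V .$$
The matrices $R_a$ are traceless because the metric is Ricci-flat. They satisfy $R_1e_2=R_2e_1$ because it is Kähler.

We may thus substitute these forms for the variables of section 2. All of them are $\bar\partial$-closed. So a covariant of total degree $j$ with values in $W$ becomes a global $\bar\partial$-closed $(0,j)$-form with values in $W_Y$, and this substitution respects products. We determine what happens to each term of (2.2).

**(1) The term $z$ becomes zero.** The forms $x_j$ are combinations of $(0,1)$-forms pulled back from the surface $X$, so a product of three of them vanishes.

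**(2) The term $\langle\eta,q-\ell\rangle$ becomes $\bar\partial$-exact.** Consider a holomorphic vector bundle with Chern connection $\nabla'+\bar\partial$ and curvature $\Phi$. Every $\bar\partial$-closed form $\alpha$ with values in it satisfies $\Phi\wedge\alpha=\bar\partial\nabla'\alpha$. Apply this to the bundle $V^*\otimes\operatorname{ad}P$ and the $(0,1)$-form $\theta=\sum e_a^*\otimes\theta_a$. Then apply the holomorphic projection $\Omega_Y\to V^*$. The curvature is the sum of $\operatorname{ad}F$ and minus the transpose of $F_V$. Hence the resulting $\bar\partial$-exact $(0,2)$-form with values in $V^*\otimes V^*\otimes\operatorname{ad}P$ has components
$$[\theta_a,\theta_b]-\sum_dR^d_{ab}\wedge\theta_d .$$
This is $q-\ell$. Its product with the closed form $\eta$ is again exact.

**(3) The classes of $S$ and $\Theta$ are characteristic classes.** The form $\frac1{8\pi^2}(F,F)$ represents the real class
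$$p=\frac{c_2(\operatorname{ad}P)}{2h}\in H^{2,2}(Y).$$
Under the projection $\Omega^2_Y\to\Lambda^2V^*$ this form goes to $-\frac1{4\pi^2}\,\omega\wedge S$. On the other hand $H^1(X,K_X)=0$, so
$$H^2(Y,\Lambda^2V^*)=H^2(X,K_X)\ \oplus\ H^0(X,K_X)\otimes H^2(B,\mathcal O).$$
The first component of $p$ is $k$ times the class of a point. Write the second as $\omega\otimes s$, with $s\in H^2(B,\mathcal O)$. Let $\epsilon\in H^2(X,\mathcal O)$ be the class with $\int_X\omega\wedge\epsilon=1$. Then in $H^2(Y,\mathcal O)$ we have
$$-\frac{[S]}{4\pi^2}=s+k\epsilon,\qquad -\frac{[\Theta]}{4\pi^2}=24\,\epsilon .$$
The second formula is the first one applied to the constant family $T_X$, whose charge is $c_2(X)=24$.

The identity (2.2) now reads
$$(s+k\epsilon)^h=24c\,\epsilon\,(s+k\epsilon)^{h-1}$$
in $H^*(Y,\mathcal O)=H^*(B,\mathcal O)[\epsilon]/(\epsilon^2)$. Comparing the coefficients of $1$ and $\epsilon$ gives
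$$s^h=0,\qquad h\,(k-k_G)\,s^{h-1}=0. \tag{3.1}$$

It remains to relate $s$ to $\tau$. For a holomorphic tangent vector $u\in T_bB$, the restriction of $\iota_uF$ to $X\times\{b\}$ represents the Kodaira–Spencer class $\kappa u$, up to sign. So $\tau$ is a nonzero constant multiple of the fiber integral $\int_X(F,F)\wedge\omega$. This integral is a closed $(2,0)$-form on $B$, hence holomorphic. Its class is determined by the component of $p$ in $H^{0,2}(X)\otimes H^{2,0}(B)$. Since $p$ is real, that component is $\bar\omega\otimes\bar s$. Thus the class of $\tau$ is a nonzero multiple of $\bar s$.

The Hodge decomposition of $H^*(B,\mathbf C)$ is multiplicative, and a holomorphic form on $B$ with zero cohomology class is zero. Therefore $s^j=0$ implies $\tau^j=0$, and (3.1) proves Theorem 2.

To turn this into a bound on dimensions we use the following observation. Let $U$ be a subspace of a symplectic vector space of dimension $2m$, and suppose that the form has rank $2\rho$ on $U$. Then $\dim U-2\rho=\dim(U\cap U^\perp)\le 2m-\dim U$, that is,
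$$\dim U\le m+\rho . \tag{3.2}$$

Now let $M$ be as in Theorem 1. By [4] it is smooth, with tangent space $H^1(X,\operatorname{End}E)=H^1(X,\operatorname{ad}E)$ at $E$. By Riemann–Roch,
$$m=rk-(r^2-1),\qquad k=c_2-\frac{r-1}{2r}\,c_1^2 .$$
Universal bundles exist étale locally on $M$, and they are unique up to line bundles pulled back from the base. Their projectivizations therefore glue to a $PGL(r)$-bundle on $X\times M$.

Given a complete subvariety $Z\subset M$, pull this bundle back to $X\times B$, where $B\to Z$ is a projective resolution. At a general point of $B$, the map $\kappa$ identifies $T_bB$ with the tangent space of $Z$. Let $m_0=rk_G-(r^2-1)$ for $G=PGL(r)$; this number depends only on $r$. Theorem 2 and (3.2) give:

**(3.3)** *If $m\ne m_0$, then every complete subvariety of $M$ has dimension at most $m+r-2$.*

We have not computed the constant $c$, so $m_0$ is still unknown. It will be read off from an example.

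## 4. Spectral construction of complete families

Fix $r\ge2$ and $m\ge1$. Consider the even lattice with basis $f,C$ and products
$$f^2=0,\qquad f\cdot C=r,\qquad C^2=2m-2 .$$
It has signature $(1,1)$, so it is the Picard lattice of a projective K3 surface $X$ [16, Chapter 14]. After changing the identification by a sign and by reflections in $(-2)$-classes, we may assume that $f$ is nef. Since $f$ is primitive and isotropic, it is then the class of the fibers of a genus one fibration $\pi:X\to\mathbf P^1$ [16, Chapters 2 and 8]. All fibers are integral, because $f^\perp=\mathbf Zf$. Our spectral curves will be members of $|C|$.

We need two properties of this linear system:

1. It has dimension $m$.
2. Its non-integral members form a closed subset of dimension at most $m-r+1$. This subset is empty if $m<r$.

Since $f\cdot C>0$, Riemann–Roch gives $\dim|C|\ge m$. The degree over $\mathbf P^1$ of any curve in $X$ is a multiple of $r$. So a member of $|C|$ has exactly one horizontal component $D'$, which occurs with multiplicity one, and the rest consists of $j\ge0$ fibers. The curve $D'$ has class $C-jf$ and arithmetic genus $m-jr$. In particular $j\ge1$ forces $m\ge r$. An integral curve on a K3 surface moves in a complete linear system whose dimension is its arithmetic genus. Hence the members with $j\ge1$ fibers form a family of dimension at most $m-jr+j\le m-r+1$. Their union over $j\ge1$ is the image of $|C-f|\times\mathbf P^1$, so it is closed. This proves the second property. Since $m-r+1<m$, there are integral members, and the first property follows.

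We can therefore choose a linear subspace $T\subset|C|$ consisting of integral curves, with
$$\dim T=m\quad\text{if } m<r,\qquad\qquad \dim T=r-2\quad\text{if } m\ge r .$$
Consider the pairs $(D,L)$, where $D\in T$ and $L$ is a torsion-free sheaf of rank one on $D$ with $\chi(L)=r$. They are parametrized by a relative compactified Jacobian. It is projective over $T$, and it carries a universal sheaf étale locally [17]. Let $J$ be the closure in it of the locus of line bundles. Then $J$ is a projective variety of dimension $m+\dim T$.

Each curve $D\in T$ is finite of degree $r$ over $\mathbf P^1$. So $\pi_*L$ is a vector bundle of rank $r$ and degree zero, and the evaluation map $\pi^*\pi_*L\to L$ is surjective. Define $E_L$ by
$$0\to E_L\to\pi^*\pi_*L\to L\to0 . \tag{4.1}$$
We verify in four steps that $L\mapsto E_L$ maps $J$ injectively into a moduli space of stable bundles of dimension $2m$.

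**(1) Local freeness.** The sheaf $L$ is pure of dimension one on a smooth surface, so it has projective dimension one. Thus $E_L$ is locally free of rank $r$. Suppose that $L$ varies in a flat family. Its support is finite over the product of $\mathbf P^1$ and the parameter space, so $\pi_*L$ is flat and commutes with base change. By (4.1) the same holds for $E_L$.

**(2) Chern classes.** From (4.1) we get $c_1(E_L)=-C$ and $\chi(E_L)=2r-r=r$. Hence $c_2(E_L)=m+r-1$. The charge satisfies
$$rk=r(m+r-1)-(r-1)(m-1)=m+r^2-1 .$$
So moduli spaces of stable bundles with these Chern classes have dimension $2m$.

**(3) Stability.** The curve $D$ meets the geometric generic fiber of $\pi$ in $r$ distinct points $p_i$. The Galois group permutes them transitively, because $D$ is integral. On this fiber, (4.1) gives
$$E_L=\bigoplus_i\mathcal O(-p_i).$$
The summands have degree $-1$ and are pairwise non-isomorphic. A nonzero subsheaf of slope at least $-1$ is therefore a sum of some of them. It is Galois invariant only if it is the whole sum. Consequently a subsheaf $E'\subset E_L$ on $X$, of rank $0<r'<r$, has $c_1(E')\cdot f\le-r'-1$. In terms of slopes,
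$$\mu_f(E')-\mu_f(E_L)\le-1/r'<-1/r .$$

Fix an ample class $H_0$. Only finitely many splitting types of $\pi_*L$ occur as $L$ ranges over $J$. So all the $E_L$ embed in $\mathcal O(af)^{\oplus r}$ for a single integer $a$. This gives a bound $\mu_{H_0}(E')-\mu_{H_0}(E_L)\le b$, with $b>0$ independent of $L$ and $E'$. For $n>rb$, all the $E_L$ are then slope stable with respect to $H_0+nf$.

Let $M$ be the corresponding moduli space. By step (1), the local universal sheaves define morphisms to $M$. These agree on overlaps, so we obtain a morphism $J\to M$.

**(4) Injectivity.** Push (4.1) forward to $\mathbf P^1$. The map $\pi_*\pi^*\pi_*L\to\pi_*L$ is an isomorphism and $R^1\pi_*L=0$. So $\pi_*E_L=0$ and $R^1\pi_*E_L=\pi_*L\otimes R^1\pi_*\mathcal O_X$. By relative duality, $\pi_*(E_L^*)$ is isomorphic to $(\pi_*L)^*$. Now dualize (4.1):
$$0\to\pi^*(\pi_*L)^*\to E_L^*\to\mathcal Ext^1(L,\mathcal O_X)\to0 .$$
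The induced injection $(\pi_*L)^*\to\pi_*(E_L^*)$ is a map between bundles of the same rank and degree, so it is an isomorphism. Thus $\mathcal Ext^1(L,\mathcal O_X)$ is the cokernel of $\pi^*\pi_*(E_L^*)\to E_L^*$, and it is determined by $E_L$. Applying $\mathcal Ext^1(-,\mathcal O_X)$ once more recovers the pure sheaf $L$, and with it the support $D$.

The image of $J$ is therefore a complete subvariety of $M$. Its dimension is $2m$ if $m<r$, and $m+r-2$ if $m\ge r$. These are the examples promised in Theorem 1.

Finally, take $m=r-1$. The example then has dimension $2m=m+r-1$, which exceeds the bound in (3.3). So $m_0=r-1$, or equivalently
$$k_G=\frac{(r-1)(r+2)}{r}\qquad\text{for }\mathfrak g=\mathfrak{sl}_r .$$
Since $m_0$ does not depend on the surface, (3.3) applies on every K3 surface whenever $m\ge r$. This completes the proof of Theorem 1.

*Remark 1.* Part of Theorem 2 survives on any compact Kähler surface $X$. Restrict the forms of section 3 to a slice $\{x\}\times B$, using any Kähler metric on $X$. The forms $R_a$ restrict to zero, so $q$ becomes exact. Let $s_x\in H^2(B,\mathcal O)$ be the value at $x$ of the component of $p$ in $H^0(X,K_X)\otimes H^2(B,\mathcal O)$. Then (2.1) gives $s_x^h=0$. The classes $s_x$ span a space of dimension at most $p_g$. This space contains $\bar\tau$, whichever holomorphic two-form on $X$ is used to define $\tau$. Writing $\bar\tau$ as a combination of at most $p_g$ of the $s_x$, we see that $\tau$ has rank at most $2p_g(h-1)$. In particular, $\tau^h=0$ also holds when $X$ is a complex torus.

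*Remark 2.* Theorem 1 is optimal as a bound in terms of $r$ and $m$. We do not claim that it is attained on every K3 surface, for instance on those of Picard number one. For general $G$, Theorem 2 and (3.2) show that on a compact Kähler family the rank of $\kappa$ is at most
$$\tfrac12h^1(\operatorname{ad}P_b)+h-2$$
when $k\ne k_G$, and at most one more when $k=k_G$. Outside type $A$ we have not decided whether this is sharp, and we have not computed $k_G$.
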